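\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\diff}{\,\mathrm{d}}
\numberwithin{equation}{section}

\title{Polynomial bounds for commuting probabilities of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group, finite or infinite, with degree of commutativity at least
$\alpha>0$. We prove that $G$ has a characteristic subgroup $\Gamma$ with
$[G:\Gamma]\cdot|\Gamma'|\le\alpha^{-10}$. The bounds on $|\Gamma'|$ in the
theorems of P. M. Neumann and Tointon are exponential in a power of
$\alpha^{-1}$. We also prove that one may instead take
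$[G:\Gamma]\le\lceil\alpha^{-1/2}\rceil$ and
$\log|\Gamma'|=O(\log^2(2/\alpha))$, and that both of these bounds are sharp.
Finally, we show that a polynomial bound on $|\Gamma'|$ is impossible if
$\Gamma$ is required to be normal of index at most $\lceil\alpha^{-1}\rceil$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

P. M. Neumann \cite{neumann} showed that a finite group in which a positive
proportion of pairs commute has a subgroup of bounded index whose commutator
subgroup has bounded order. This paper determines how good those bounds can be,
in finite and infinite groups alike.

We first recall the setting. For a sequence $M=(\mu_n)_{n=1}^\infty$ of
probability measures on a group $G$, Antol\'in, Martino and Ventura \cite{amv}
define the \emph{degree of commutativity}
\[
\dc_M(G)=\limsup_{n\to\infty}\,(\mu_n\times\mu_n)(\{(x,y):xy=yx\}).
\]
Following Tointon \cite{tointon}, we say that $M$ \emph{measures index
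uniformly} if $\mu_n(xH)\to1/[G:H]$ uniformly over $x\in G$ and $H\le G$, where
$1/\infty=0$. On a finitely generated group, lazy symmetric random walks and
sequences of almost-invariant measures have this property
\cite[Theorems 1.11 and 1.12]{tointon}.

\begin{theorem}[Tointon {\cite[Theorem 1.9 (3)]{tointon}}]\label{thm:tointon}
Suppose that $G$ is finitely generated, that $M$ measures index uniformly and
that $\dc_M(G)\ge\alpha>0$. Then $G$ has a normal subgroup $\Gamma$ with
\[
[G:\Gamma]\le\lceil\alpha^{-1}\rceil,\qquad
|\Gamma'|\le(2\alpha^{-1})^{O(\alpha^{-2}\log\alpha^{-1})}.
\]
\end{theorem}

Here $\Gamma'=[\Gamma,\Gamma]$, which plays the role of the subgroup called $H$
in \cite{tointon}. Tointon obtains the same conclusion for invariant means on
amenable groups \cite[Theorem 1.14]{tointon}.

Martino and Valiunas \cite{mv} have since unified the two settings. A
\emph{coset correct mean} is a finitely additive probability measure $\mu$ on
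the subsets of $G$ such that $\mu(xH)=1/[G:H]$ for all $x\in G$ and $H\le G$.
Writing $x^G$ for the conjugacy class of $x$, put
\[
\dc_\mu(G)=\int_G\mu(C_G(x))\diff\mu(x)=\int_G\frac{\diff\mu(x)}{|x^G|}.
\]

\begin{theorem}[Martino--Valiunas \cite{mv}]\label{thm:mv}
Every group $G$ has a coset correct mean $\mu$. The number $\dc_\mu(G)$ does not
depend on $\mu$, and it is positive if and only if $G$ has a finite-index
subgroup with finite commutator subgroup.
\end{theorem}

We denote this number by $\dc(G)$. For finite $G$ it is the usual commuting
probability. Left-invariant means are coset correct. Moreover, if $M$ measures
index uniformly then $\dc_M(G)=\dc(G)$. To see this, pass to a subsequence
realising the $\limsup$ and let $\mu$ be an ultralimit of the $\mu_n$. Then
$\mu$ is coset correct, and $\mu_n(C_G(x))\to|x^G|^{-1}$ uniformly in $x$.
Results about $\dc(G)$ therefore apply in both of Tointon's settings.

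To our knowledge, no bound on $|\Gamma'|$ better than exponential in a power of
$\alpha^{-1}$ has been recorded for general groups, even finite ones. Our first
result gives polynomial bounds.

\begin{theorem}[polynomial Neumann-type theorem]\label{thm:poly}
Let $G$ be a group with $\dc(G)\ge\alpha>0$. Then $G$ has a characteristic
subgroup $\Gamma$ such that
\[
[G:\Gamma]\cdot|\Gamma'|\le\alpha^{-10}.
\]
If $G$ is finitely generated then $\Gamma$ may also be taken to be nilpotent of
class at most $2$.
\end{theorem}

\begin{remark*}
This is optimal for every group, apart from the value of the exponent. Indeed,
each element of a subgroup $K$ has at most $[G:K]|K'|$ conjugates in $G$, so
$\dc(G)\ge[G:K]^{-2}|K'|^{-1}$ (compare \cite[Proposition 1.15]{tointon}).
Hence, whenever $\dc(G)>0$,
\[
\dc(G)^{-1/2}\le\min_{\Gamma}\,[G:\Gamma]\cdot|\Gamma'|\le\dc(G)^{-10},
\]
whether the minimum is over all subgroups or over the characteristic ones.
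\end{remark*}

Our second result improves both bounds of Theorem \ref{thm:tointon} at once.

\begin{theorem}[Neumann-type theorem with optimal index]\label{thm:sharp}
Let $G$ be a group with $\dc(G)\ge\alpha>0$. Then $G$ has a characteristic
subgroup $\Gamma$ such that
\[
[G:\Gamma]\le\lceil\alpha^{-1/2}\rceil,\qquad
|\Gamma'|\le(2\alpha^{-1})^{110\log_2(2\alpha^{-1})}.
\]
\end{theorem}

For finite groups, the index $\lceil\alpha^{-1/2}\rceil$ can be extracted from
Eberhard's amplified form of Neumann's theorem \cite[\S2]{eberhard}, with a far
weaker bound on $|\Gamma'|$.

One would naturally hope to combine the index of Theorem \ref{thm:tointon} with
a polynomial bound on $|\Gamma'|$. Part (3) of the next result shows that this
cannot be done. Parts (1) and (2) show that Theorem \ref{thm:sharp} is sharp
apart from the constant $110$.

\begin{prop}[sharpness]\label{prop:examples}\leavevmode
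\begin{enumerate}
\item For all integers $n\ge2$ and $h\ge1$ there is a finite group $G$ with
$\dc(G)>n^{-2}$ in which every subgroup $\Gamma$ of index less than $n$ has
$|\Gamma'|>h$.
\item Let $0<\theta<1$. For arbitrarily small $\alpha$ there is a finite group
$G$ with $\dc(G)\ge\alpha$ such that
$\log|\Gamma'|\gg_\theta(\log\alpha^{-1})^2$ for every subgroup $\Gamma$ of
index at most $\alpha^{-\theta}$, and for every characteristic subgroup
$\Gamma$ of index at most $\lceil\alpha^{-1}\rceil$.
\item For arbitrarily small $\alpha$ there is a finite group $G$ with
$\dc(G)\ge\alpha$ such that
$\log|\Gamma'|\gg(\log\alpha^{-1})^2/\log\log\alpha^{-1}$ for every normal
subgroup $\Gamma$ of index at most $\lceil\alpha^{-1}\rceil$.
\end{enumerate}
\end{prop}

Tointon also considers a weaker hypothesis. Let $\pi:(0,1]\to(0,1]$ be
non-decreasing with $\pi(\gamma)\to0$ as $\gamma\to0$. The sequence $M$
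\emph{detects index uniformly at rate $\pi$} if $\mu_n(H)\le\pi(1/m)+o(1)$ as
$n\to\infty$, uniformly over all $m\in\mathbb N$ and all $H$ with $[G:H]\ge m$.
His structure theorem for such sequences \cite[Theorem 1.6]{tointon} has a bound
that depends on the number of generators of $G$. The following result makes
Theorems \ref{thm:poly} and \ref{thm:sharp} available in that setting, with
bounds depending only on $\alpha$ and $\pi$.

\begin{theorem}[measures that detect index uniformly]\label{thm:detect}
Suppose that $G$ is finitely generated, that $M$ detects index uniformly at rate
$\pi$ and that $\dc_M(G)\ge\alpha>0$. If $r,s\in\mathbb N$ satisfy
$\pi(1/r)\le\alpha/2$ and $\pi(1/s)<\alpha/(4r)$, then
$\dc(G)\ge\alpha/(4rs)$.
\end{theorem}

\begin{remark*}
By \cite[Theorem 8.1]{tointon}, Theorems \ref{thm:poly} and \ref{thm:sharp} also
hold with $\dc(G)$ replaced by the conjugacy ratio along a two-sided F\o lner
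sequence in a finitely generated group.

Two questions are not settled here. We do not determine which exponents $\theta$
allow a normal subgroup of index at most $\lceil\alpha^{-\theta}\rceil$ with
$|\Gamma'|$ polynomially bounded; our results exclude $\theta\le1$ and allow
$\theta\ge10$. Nor do we resolve the conjecture of \cite{amv} for uniform
measures on balls, which need not detect index uniformly.
\end{remark*}

\bigskip
\noindent\textsc{Relation to tensor rank.}
For $p$-groups of class $2$ and exponent $p$, a polynomial bound follows from
the linear relation between the slice rank and the analytic rank of a trilinear
form. That relation is due to Adiprasito, Kazhdan and Ziegler \cite{akz} and to
Cohen and Moshkovitz \cite{cm}, and Lampert \cite{lampert} gave an elementary
proof. Our choice of a centraliser in Proposition \ref{prop:nilpotent} is the
group analogue of the first step in Lampert's proof, which he credits to an
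observation of Moshkovitz and Zhu. Lemma \ref{lem:breadth} plays the part of the
lemma of Haramaty and Shpilka that he uses next. The idea in Section
\ref{sec:char} of obtaining invariance from a unique optimal filtration goes
back to Kempf \cite{kempf}; see also Derksen's $G$-stable rank \cite{derksen}
and the measuring argument of Chermak and Delgado \cite{cd}.

\bigskip
\noindent\textsc{Outline of the paper.}
Section \ref{sec:nilp} treats finite nilpotent groups, and Section
\ref{sec:char} shows how to make the resulting subgroup characteristic. Theorems
\ref{thm:poly}, \ref{thm:sharp} and \ref{thm:detect} are proved in Sections
\ref{sec:poly}, \ref{sec:index} and \ref{sec:detect}, and Proposition
\ref{prop:examples} in Section \ref{sec:examples}. We quote two results,
Theorems \ref{thm:gr} and \ref{thm:gm}, that rely on the classification of
finite simple groups. Throughout, $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and
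$x^B=\{x^b:b\in B\}$.

\section{A large abelian section in a nilpotent group}\label{sec:nilp}

The goal of this section is the following.

\begin{prop}\label{prop:nilpotent}
A finite nilpotent group $F$ has a subgroup $K$ of class at most $2$ with
$[F:K]\cdot|K'|\le\dc(F)^{-3}$.
\end{prop}

For a finite group $A$ and $B\lhd A$, define
\[
\beta(A,B)=\E_{x\in A}\log|x^B|.
\]
The main step is to show that if $\beta(A,B)>0$, then it can be reduced at a
proportionate cost, either by shrinking $B$ or by passing to a quotient.

\begin{lemma}\label{lem:breadth}
Let $A$ be a finite nilpotent group and let $B\lhd A$. Then there is
$B_1\lhd A$ with $B_1\le B$ and $[B:B_1]\cdot|[A,B_1]|\le e^{2\beta(A,B)}$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. If $[A,B]=1$, take $B_1=B$. Otherwise $C=C_A(B)$ is
a proper normal subgroup, and by nilpotence there is $c\in A\setminus C$ whose
image in $A/C$ is central. Define $\phi(b)=[c,b]$ for $b\in B$.

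The values of $\phi$ lie in $B\cap C=Z(B)$, so the identity
$[c,b_1b_2]=[c,b_2][c,b_1]^{b_2}$ shows that $\phi$ is a homomorphism. For
$g\in A$ we have $c^g=cz$ with $z\in C$, and so
\[
\phi(b)^g=[cz,b^g]=[c,b^g]^z[z,b^g]=\phi(b^g).
\]
Thus $L=\ker\phi$ and $N=\phi(B)$ are normal in $A$. Put $n=|N|=[B:L]$, and note
that $n>1$ because $c\notin C$.

For $x\in A$ let $n_x=|\phi(C_B(x))|$. Then $|C_L(x)|=|C_B(x)|/n_x$, and hence
$|x^L|=|x^B|n_x/n$. Averaging gives
\begin{equation}\label{eq:sub}
\beta(A,L)=\beta(A,B)-\log n+\E_x\log n_x.
\end{equation}
Now let $y=xc$. For $b\in C_B(x)$ we have $y^b=xc^b=y\phi(b)$, and so
$|y^B\cap yN|\ge n_x$. The fibres of the map $y^B\to(yN)^{B/N}$ are permuted
transitively by $B$, so they all have size at least $n_x$. Since $y$ is uniform
in $A$ when $x$ is, we obtain
\begin{equation}\label{eq:quot}
\beta(A/N,B/N)\le\beta(A,B)-\E_x\log n_x.
\end{equation}

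Adding \eqref{eq:sub} and \eqref{eq:quot}, we see that one of $\beta(A,L)$ and
$\beta(A/N,B/N)$ is at most $\beta(A,B)-\frac12\log n$. In the first case apply
the induction hypothesis to $(A,L)$, and use $[B:L]=n$. In the second case apply
it to $(A/N,B/N)$ to obtain a subgroup $B_1/N$, and use
$|[A,B_1]|\le n\,|[A/N,B_1/N]|$.
\end{proof}

The next lemma is due to Thompson; see \cite{sabatini} for a generalisation. We
include the short proof.

\begin{lemma}\label{lem:thompson}
Let $K$ be a finite nilpotent group such that $|H/H'|<|K/K'|$ for all $H<K$.
Then $K$ has class at most $2$.
\end{lemma}

\begin{proof}
Suppose not. The hypothesis passes to quotients by normal subgroups contained in
$K'$, so we may assume that $[K',K]$ is central of prime order. Let $C=C_K(K')$
and $Y=K'\cap Z(K)$. Commutation induces a non-degenerate pairing
$K/C\times K'/Y\to[K',K]$, so $[K:C]=[K':Y]>1$. Since $[C,K,C]=[K,C,C]=1$, the
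three subgroups lemma gives $C'\le Y$. Hence $|C/C'|\ge|C|/|Y|=|K/K'|$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nilpotent}]
Write $\delta=\dc(F)$, and choose $(x,y)$ uniformly among the commuting pairs in
$F$. The element $y$ takes the value $g$ with probability
$|C_F(g)|/(\delta|F|^2)$, so $\E|y^F|=\delta^{-1}$. The same is true of $x$, and
Jensen's inequality gives
\[
\E\big(\log|y^F|+2\log|x^F|\big)\le3\log\delta^{-1}.
\]
Conditionally on $y$, the element $x$ is uniform in $C_F(y)$. There is therefore
a centraliser $A=C_F(y)$ with $\log[F:A]+2\beta(A,A)\le3\log\delta^{-1}$. Lemma
\ref{lem:breadth} then gives $B_1\le A$ with
$[F:B_1]\cdot|B_1'|\le\delta^{-3}$.

Among the subgroups $K\le F$ minimising $[F:K]\cdot|K'|=|F|/|K/K'|$, take one of
least order. By Lemma \ref{lem:thompson} it has class at most $2$.
\end{proof}

\section{From subnormal subgroups to characteristic subgroups}\label{sec:char}

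Replacing a subgroup by its normal core can increase the index exponentially.
The following result avoids this loss. Recall that if $[P:Z(P)]<\infty$ then
$P'$ is finite, by Schur's theorem.

\begin{prop}\label{prop:char}
Let $P$ be a group with $[P:Z(P)]<\infty$, and let $K\ge Z(P)$ be a subnormal
subgroup of class at most $2$. Then $P$ has a characteristic subgroup $\Gamma$
of class at most $2$ with
\[
[P:\Gamma]\cdot|\Gamma'|\le\big([P:K]\cdot|K'|\big)^3.
\]
\end{prop}

Let $Y\le X$ be normal subgroups of a group $P$ with $[X:Y]<\infty$. A
\emph{chain from $Y$ to $X$} is a non-decreasing, right-continuous step function
$A=(A_t)_{t\ge0}$ whose values are normal subgroups of $P$ lying between $Y$ and
$X$, such that $A_t=X$ for $t\ge1$. Set
\[
I_1(A)=\int_0^1\log[X:A_t]\diff t,\qquad
I_2(A)=\int_0^12t\log[X:A_t]\diff t.
\]
The \emph{midpoint} of two chains $A,B$ from $Y$ to $X$ is the chain
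\[
(A*B)_t=\prod_{u,v\ge0,\ u+v\le2t}(A_u\cap B_v).
\]

\begin{lemma}\label{lem:midpoint}
We have $I_1(A*B)=\frac12(I_1(A)+I_1(B))$. If $A\ne B$ then
$I_2(A*B)<\frac12(I_2(A)+I_2(B))$.
\end{lemma}

\begin{proof}
Choose $0=t_1<\dots<t_k=1$ so that both chains are constant on each
$[t_i,t_{i+1})$. Write $A^i=A_{t_i}$ and $B^j=B_{t_j}$, with $A^0=B^0=Y$. Put
$X_{i,j}=A^i\cap B^j$ and, for $1\le i,j\le k$,
\[
\sigma_{ij}=\log[X_{i,j}:X_{i-1,j}X_{i,j-1}].
\]
For a down-set $J\subset\{1,\dots,k\}^2$ let $X_J=Y\prod_{(i,j)\in J}X_{i,j}$.
We claim that
\begin{equation}\label{eq:downset}
\log[X_J:Y]=\sum_{(i,j)\in J}\sigma_{ij}.
\end{equation}
Let $(i,j)$ be maximal in $J$ and let $J_0=J\setminus\{(i,j)\}$. Then
\[
X_{i-1,j}X_{i,j-1}\le X_{J_0}\le A^{i-1}B^{j-1}.
\]
If $ab\in X_{i,j}$ with $a\in A^{i-1}$ and $b\in B^{j-1}$, then $a\in B^j$ and
$b\in A^i$. It follows that $X_{i,j}\cap X_{J_0}=X_{i-1,j}X_{i,j-1}$. Hence
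$\log[X_J:X_{J_0}]=\sigma_{ij}$, and \eqref{eq:downset} follows by induction.

The groups $A_t$, $B_t$ and $(A*B)_t$ are the groups $X_J$ for the down-sets
defined by $t_i\le t$, by $t_j\le t$ and by $t_i+t_j\le2t$, respectively. Thus
for $e\in\{1,2\}$ we have
\[
I_e(A)=\sum\sigma_{ij}t_i^e,\qquad I_e(B)=\sum\sigma_{ij}t_j^e,\qquad
I_e(A*B)=\sum\sigma_{ij}\Big(\frac{t_i+t_j}2\Big)^e.
\]
This proves the first assertion. It also proves the second, unless
$\sigma_{ij}=0$ whenever $i\ne j$. In that case \eqref{eq:downset} shows that
$Y$ has the same index in $A^i$, $B^i$ and $A^i\cap B^i$ for each $i$, so that
$A=B$.
\end{proof}

Now fix a central subgroup $Z$ of finite index in $P$. Call a chain $U$ from $Z$
to $P$ \emph{admissible} if
\[
[U_{t_1},U_{t_2},U_{t_3}]=1\qquad\text{whenever }t_1+t_2+t_3<1.
\]
Define a chain $W(U)$ from $1$ to $P'$ by
\[
W(U)_s=\prod_{t_1+t_2\le s}[U_{t_1},U_{t_2}]\quad(s<1),\qquad
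W(U)_s=P'\quad(s\ge1).
\]
Then $[U_{t_1},U_{t_2}]\le W(U)_{t_1+t_2}$ for all $t_1,t_2\ge0$. The
\emph{cost} of $U$ is
\[
c(U)=\int_0^1\log[P:U_t]\diff t+\int_0^1\log|W(U)_s|\diff s
=I_1(U)+\log|P'|-I_1(W(U)).
\]

\begin{lemma}\label{lem:canonical}
There is an admissible chain of least cost whose terms are invariant under every
automorphism of $P$ that preserves $Z$.
\end{lemma}

\begin{proof}
Each chain is described by one of finitely many series $Z=N_0<\dots<N_k=P$ of
normal subgroups, together with times $0=\tau_0\le\dots\le\tau_k\le1$. Here
$U_t=N_i$ for the largest $i$ with $\tau_i\le t$. Admissibility says that
$\tau_i+\tau_j+\tau_l\ge1$ whenever $[N_i,N_j,N_l]\ne1$. This is a closed
condition, and it holds if $\tau_i=1$ for all $i\ge1$. Both $c$ and $I_2$ are
continuous in the $\tau_i$. By compactness there is an admissible chain that
minimises $c$ and, subject to that, minimises $I_2$. It is enough to show that
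this chain is unique.

Suppose that $U\ne V$ are two such chains. Recall that commutators distribute
over products of normal subgroups. If $t_1+t_2+t_3<1$ and $u_i+v_i\le2t_i$ for
each $i$, then $u_1+u_2+u_3<1$ or $v_1+v_2+v_3<1$. In either case
\[
[U_{u_1}\cap V_{v_1},\,U_{u_2}\cap V_{v_2},\,U_{u_3}\cap V_{v_3}]=1,
\]
so $U*V$ is admissible. Similarly, the inclusion
\[
[U_{u_1}\cap V_{v_1},\,U_{u_2}\cap V_{v_2}]\le W(U)_{u_1+u_2}\cap W(V)_{v_1+v_2}
\]
shows that $W(U*V)_s\le(W(U)*W(V))_s$ for all $s$. Applying Lemma
\ref{lem:midpoint} to the pairs $(U,V)$ and $(W(U),W(V))$, we find that
$c(U*V)\le c(U)$ and $I_2(U*V)<I_2(U)$. This contradicts the choice of $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Let $Z=Z(P)$ and let $K=K_0\lhd K_1\lhd\dots\lhd K_l=P$. Write $c_i$ for the
least cost of an admissible chain from $Z$ to $K_i$ in the group $K_i$. The
constant chain shows that $c_0\le\log|K'|$.

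By Lemma \ref{lem:canonical}, the cost $c_i$ is attained by a chain $U$ whose
terms are normal in $K_{i+1}$. Redefining $U_t=K_{i+1}$ for $t\ge1$ gives an
admissible chain in $K_{i+1}$ of cost $c_i+\log[K_{i+1}:K_i]$. By induction,
\[
c_l\le\log\big([P:K]\cdot|K'|\big).
\]

Now let $U$ be the chain in $P$ given by Lemma \ref{lem:canonical}, whose terms
are characteristic. Choose $t<\frac13$ so that $U$ is constant on $[t,\frac13)$,
and set $\Gamma=U_t$. Admissibility implies that $\Gamma$ has class at most $2$.
Moreover, $U_u\le\Gamma$ for $u<\frac13$, and $W(U)_s\ge\Gamma'$ for
$s\ge\frac23$. Therefore
$c_l\ge\frac13\log[P:\Gamma]+\frac13\log|\Gamma'|$, as required.
\end{proof}

\section{The polynomial Neumann-type theorem}\label{sec:poly}

We pass from nilpotent groups to general groups using the following result.

\begin{theorem}[Guralnick--Robinson {\cite[Theorem 10]{gr}}]\label{thm:gr}
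If $G$ is a finite group with Fitting subgroup $F$, then
$[G:F]\le\dc(F)\dc(G)^{-2}$.
\end{theorem}

We also use the standard fact that $\dc(H)\ge\dc(G)$ for every subgroup $H$ of a
finite group $G$.

\begin{prop}\label{prop:central}
If $[G:Z(G)]<\infty$, then $G$ has a characteristic subgroup $\Gamma$ of class
at most $2$ with $[G:\Gamma]\cdot|\Gamma'|\le\dc(G)^{-10}$.
\end{prop}

\begin{proof}
Let $Z=Z(G)$, and let $F/Z$ be the Fitting subgroup of $G/Z$. Then $F$ is
nilpotent and characteristic. Since $|x^G|$ depends only on $xZ$, the number
$\alpha=\dc(G)$ is the average of $|x^G|^{-1}$ over $G/Z$.

We first construct a finite model of $G$. Choose a finitely generated subgroup
$E$ with $G=EZ$. The abelian group $E\cap Z$ has finite index in $E$, so it is
finitely generated and has a torsion-free subgroup $Y$ of finite index. Put
$G_0=E/Y$. As $G'$ is finite we have $Y\cap G'=1$, so two elements of $E$
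commute if and only if their images in $G_0$ do. It follows that
$G_0/Z(G_0)\cong G/Z$, that $\dc(G_0)=\alpha$, and that $F_0=(F\cap E)/Y$ is the
Fitting subgroup of $G_0$. Writing $\delta=\dc(F_0)\ge\alpha$, Theorem
\ref{thm:gr} gives
\[
[G:F]=[G_0:F_0]\le\delta\alpha^{-2}.
\]

Let $K_0/Y\le F_0$ be the subgroup given by Proposition \ref{prop:nilpotent},
and put $K=K_0Z(F)$. Since $F=(F\cap E)Z$, we have $[F:K]\le[F_0:K_0/Y]$. Since
$Y\cap G'=1$, the group $K$ has class at most $2$ and $K'\cong(K_0/Y)'$. Thus
$[F:K]\cdot|K'|\le\delta^{-3}$.

Every subgroup of the nilpotent group $F$ is subnormal. Proposition
\ref{prop:char} therefore gives a subgroup $\Gamma$ of class at most $2$,
characteristic in $F$ and hence in $G$, with
$[F:\Gamma]\cdot|\Gamma'|\le\delta^{-9}$. We conclude that
$[G:\Gamma]\cdot|\Gamma'|\le\alpha^{-2}\delta^{-8}\le\alpha^{-10}$.
\end{proof}

The next lemma reduces the general case to this one without loss.

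\begin{lemma}\label{lem:reduction}
If $\dc(G)>0$, then $G$ has characteristic subgroups $D\le\Phi$ such that the
centre of $\Phi/D$ has finite index in $\Phi/D$ and
\[
[G:\Phi]\cdot|D|\le\frac{\dc(\Phi/D)}{\dc(G)}.
\]
If $G$ is finitely generated then $D=1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:mv} we may choose a finite-index subgroup $R$ for which
$D=R'$ is finite and as small as possible. Every finite-index subgroup of $R$
then has commutator subgroup $D$. So $D$ is the intersection of the commutator
subgroups of all finite-index subgroups of $G$, and is characteristic. If $G$ is
finitely generated then so is $R$. Each generator of $R$ has finitely many
conjugates, so in this case $Z(R)$ has finite index and $D=1$.

Let $\Phi$ be the characteristic subgroup consisting of the elements of $G$ with
finitely many conjugates. It contains $R$. The abelian group $R/D$ has finite
index in $\Phi/D$, and its intersection with the centralisers of a transversal
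is central and of finite index in $\Phi/D$. Passing to a finite-index subgroup
of $R$, we may therefore assume that $[\Phi,R]\le D$. As $D$ is finite and
normal, we may also assume that $[D,R]=1$.

For $x\in\Phi$ the map $\phi_x(r)=[x,r]$ is now a homomorphism from $R$ to the
abelian group $D$, and $\phi_{xs}=\phi_x\phi_s$ for all $s\in R$. Let $\mu$ be a
coset correct mean on $G$, and let $D_1$ be a proper subgroup of $D$. The
subgroup
\[
T=\{s\in R:\phi_s(R)\le D_1\}
\]
satisfies $T'\le D_1$, so it has infinite index. The set
$\{x\in\Phi:\phi_x(R)\le D_1\}$ meets each left coset of $R$ in at most one left
coset of $T$, so it has measure zero.

There are only finitely many choices of $D_1$, so $\phi_x$ is surjective for all
$x\in\Phi$ outside a set of measure zero. For such $x$ the class $x^\Phi$ is a
union of cosets of $D$, and so $|x^G|\ge|x^\Phi|=|D|\cdot|(xD)^{\Phi/D}|$. The
last quantity is constant on cosets of $R$. Since $|x^G|^{-1}=0$ outside $\Phi$,
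integration gives $\dc(G)\le\dc(\Phi/D)/([G:\Phi]|D|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take $D$ and $\Phi$ from Lemma \ref{lem:reduction}, and put
$\delta=\dc(\Phi/D)$. That lemma implies in particular that $\delta\ge\alpha$.
Let $\Gamma/D$ be the subgroup of $\Phi/D$ given by Proposition
\ref{prop:central}. Then $\Gamma$ is characteristic in $G$, and
\[
[G:\Gamma]\cdot|\Gamma'|\le[G:\Phi]\cdot|D|\cdot\delta^{-10}
\le\alpha^{-1}\delta^{-9}\le\alpha^{-10}.
\]
If $G$ is finitely generated then $D=1$, and so $\Gamma$ has class at most $2$.
\end{proof}

\section{A subgroup of optimal index}\label{sec:index}

We deduce Theorem \ref{thm:sharp} by enlarging the subgroup given by Theorem
\ref{thm:poly}. We need the following bound.

\begin{theorem}[Guralnick--Mar\'oti {\cite[Theorem 1.9]{gm}}]\label{thm:gm}
If every conjugacy class of a group $H$ has size at most $m$, then
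$|H'|\le m^{(7+\log_2m)/2}$.
\end{theorem}

Suppose that $A$ is an abelian normal subgroup of $G$. For $g\in G$ the map
$a\mapsto[a,g]$ is an endomorphism of $A$ that depends only on $gA$. We write
$[A,g]$ for its image, and put $\|g\|=|[A,g]|=[A:C_A(g)]$.

\begin{lemma}\label{lem:cosets}
Let $A$ be an abelian normal subgroup of finite index $m$ in $G$, let $\rho\ge1$,
and let $\Gamma=\langle g\in G:\|g\|\le\rho\rangle$. Then
\[
\dc(G)\le[G:\Gamma]^{-2}+\rho^{-1},\qquad
|\Gamma'|\le\rho^{\log_2m}\,m^{(7+\log_2m)/2}.
\]
\end{lemma}

\begin{proof}
Note that $A\le\Gamma$. For a coset correct mean $\mu$, the number $\dc(G)$ is
the sum over all $m^2$ pairs of cosets $(xA,yA)$ of
\[
J(x,y)=\int_{z\in xA}\mu(C_G(z)\cap yA)\diff\mu(z).
\]
We claim that $J(x,y)\le m^{-2}\max(\|x\|,\|y\|)^{-1}$.

If $xA\times yA$ contains no commuting pair then $J(x,y)=0$, so we may assume
that $x$ and $y$ commute. For $a,b\in A$, the elements $xa$ and $yb$ then
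commute if and only if $[a,y]=[b,x]$. Let $A_0=\{a\in A:[a,y]\in[A,x]\}$. The
set $C_G(xa)\cap yA$ is a coset of $C_A(x)$ if $a\in A_0$, and is empty
otherwise. Hence
\[
J(x,y)=\frac1{m^2\,\|x\|\,[A:A_0]}.
\]
If $\|x\|$ is infinite this vanishes. Otherwise
$[A:A_0]\ge\max(1,\|y\|/\|x\|)$, and the claim follows.

The pairs of cosets that both lie in $\Gamma$ contribute at most
$[G:\Gamma]^{-2}$ to $\dc(G)$. By the claim, the remaining pairs contribute at
most $\rho^{-1}$. This proves the first inequality.

For the second, choose $g_1,\dots,g_l$ generating $\Gamma$ modulo $A$, with
$\|g_i\|\le\rho$ and $l\le\log_2m$. The subgroup $N=\prod_i[A,g_i]$ has order at
most $\rho^l$. It contains $[a,g_i]$ for all $a\in A$ and all $i$, so it is
normal in $\Gamma$ and $A/N$ is central in $\Gamma/N$. The conjugacy classes of
$\Gamma/N$ therefore have size at most $m$, and Theorem \ref{thm:gm} applies to
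$\Gamma/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Gamma_0$ be given by Theorem \ref{thm:poly}, and put $H=\Gamma_0'$. A coset
correct mean on $G$ pushes forward to one on $G/H$, so $\dc(G/H)\ge\alpha$.
Apply Lemma \ref{lem:cosets} to $G/H$ with $A=\Gamma_0/H$ and
$\rho=2\alpha^{-3/2}$, and call the resulting subgroup $\Gamma/H$. As $\Gamma_0$
and $H$ are characteristic in $G$, so is $\Gamma$.

If $[G:\Gamma]\ge\alpha^{-1/2}+1$ then
\[
[G:\Gamma]^{-2}\le\frac{\alpha}{(1+\alpha^{1/2})^2}
\le\alpha-\tfrac34\alpha^{3/2}<\alpha-\rho^{-1},
\]
contrary to Lemma \ref{lem:cosets}. Thus
$[G:\Gamma]\le\lceil\alpha^{-1/2}\rceil$.

Finally, put $\lambda=\log_2(2\alpha^{-1})\ge1$. Both $\log_2|H|$ and
$\log_2[G:\Gamma_0]$ are at most $10\lambda$, and $\log_2\rho\le\frac32\lambda$.
Lemma \ref{lem:cosets} therefore gives
\[
\log_2|\Gamma'|\le10\lambda+15\lambda^2+5\lambda(7+10\lambda)\le110\lambda^2.
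\qedhere
\]
\end{proof}

\section{Measures that detect index uniformly}\label{sec:detect}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Pass to a subsequence realising $\dc_M(G)$, and let $\nu$ be an ultralimit of the
$\mu_n$. Then $\nu(H)\le\pi(1/m)$ whenever $[G:H]\ge m$. Let
$X=\{x\in G:|x^G|<r\}$. As in \cite[Proposition 2.1]{tointon}, splitting the
commuting probability according to whether $x\in X$ gives
$\alpha\le\nu(X)+\pi(1/r)$. Hence $\nu(X)\ge\alpha/2$.

Let $N$ be the intersection of the subgroups of $G$ of index less than $r$. It
is normal and centralises $X$, and it has finite index because $G$ is finitely
generated. The function $f(y)=\nu(X\cap C_G(y))$ is therefore constant on cosets
of $N$. Its average over $G/N$ is
\[
\int_X\frac{\diff\nu(x)}{|x^G|}\ge\frac{\alpha}{2r}.
\]
Since $f\le1$, we have $f\ge\alpha/(4r)$ on a proportion at least $\alpha/(4r)$
of the cosets of $N$. Every $y$ in such a coset satisfies
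$\nu(C_G(y))>\pi(1/s)$, and hence $|y^G|<s$. Integrating $|y^G|^{-1}$ against a
coset correct mean gives $\dc(G)\ge\alpha/(4rs)$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

\begin{proof}[Proof of Proposition \ref{prop:examples} (1)]
Take a prime $p>\max(h,n)$ with $p\equiv1\pmod n$, and let $G=C_p\rtimes C_n$ be
the Frobenius group of order $pn$. It has $n+(p-1)/n$ conjugacy classes, so
$\dc(G)>n^{-2}$. A subgroup of index less than $n$ properly contains $C_p$, and
so its commutator subgroup is $C_p$.
\end{proof}

For the remaining parts let $p$ be an odd prime, let $V=\F_p^d$, and let $P$ be
the set $V\times\Lambda^2V$ with multiplication
\[
(v_1,w_1)(v_2,w_2)=(v_1+v_2,\ w_1+w_2+v_1\wedge v_2).
\]
The commutator of these two elements is $(0,2v_1\wedge v_2)$, so every conjugacy
class of $P$ has size at most $p^{d-1}$. The group $\mathrm{GL}(V)$ acts on $P$
by automorphisms. If the image of a subgroup $\Gamma\le P$ in $V$ has dimension
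$u$, then
\begin{equation}\label{eq:free}
[P:\Gamma]\ge p^{d-u},\qquad|\Gamma'|=p^{u(u-1)/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:examples} (2)]
Take $p=3$, $G=P$ and $\alpha=3^{1-d}$, with $d$ large. Then $\dc(G)\ge\alpha$.
If $[G:\Gamma]\le\alpha^{-\theta}$ then $u\ge(1-\theta)d$ by \eqref{eq:free}. If
instead $\Gamma$ is characteristic of index at most $3^{d-1}$, then its image in
$V$ is non-zero and $\mathrm{GL}(V)$-invariant, so $u=d$. In both cases
\eqref{eq:free} gives $\log|\Gamma'|\gg_\theta d^2\gg(\log\alpha^{-1})^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples} (3)]
Let $d=2^j$ be large, and choose a prime $p$ with $4d^4<p\le8d^4$. Identify $V$
with $(\F_p^2)^{\otimes j}$. Let $T\le\mathrm{GL}(V)$ be the $j$-fold tensor
power of the group of signed $2\times2$ permutation matrices, so that
$|T|=2d^2$. The signed permutation matrices span $M_2(\F_p)$, so $T$ spans
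$\operatorname{End}(V)$ and is irreducible.

Put $G=P\rtimes T$. Each element of $P$ has at most $|T|p^{d-1}$ conjugates in
$G$, and so $\dc(G)\ge\alpha$, where
\[
\alpha^{-1}=|T|^2p^{d-1}=4d^4p^{d-1}
\]
is an integer less than $p^d$. Suppose that $\Gamma\lhd G$ has index at most
$\alpha^{-1}$. The image of $\Gamma\cap P$ in $V$ is non-zero by
\eqref{eq:free}, and it is $T$-invariant, so it equals $V$. Therefore
\[
\log|\Gamma'|\ge\frac{d^2\log p}4\ge\frac{(\log\alpha^{-1})^2}{4\log p}.
\]
The result follows, since $\log p\ll\log d\le\log\log\alpha^{-1}$.
\end{proof}

\end{document}
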